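\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{\bfseries Uniqueness of a moving point source in an inhomogeneous
acoustic medium: a short proof without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Qiu, Xu and Zhao: the pressure
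recorded on a surrounding surface for a finite time determines the trajectory
and the intensity of a point source moving in an inhomogeneous medium. The
hypotheses and the observation time are unchanged. The original proof rests on
Tataru's unique continuation theorem. The present one quotes no unique
continuation theorem and uses no Carleman estimate. Its main step is the second
derivative test, applied to the norm of a Laplace transform on a disc of complex
frequencies.
\end{abstract}

\noindent\textit{Keywords:} moving point source, wave equation, uniqueness,
Laplace transform, arrival time.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:}
Primary 35R30; Secondary 35L05, 35B60.

\section{Introduction}

Tracking a small sound emitter leads to an inverse source problem with two
unknown functions of time, the position of the emitter and its strength. We
consider the uniqueness question for this problem when the sound speed is known
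but varies in space.

For a constant sound speed, the field of a moving point source is explicit.
Al Jebawy, El Badia and Triki \cite{AET} proved Lipschitz stability for the
trajectory of a source of known intensity. Wang, Karamehmedovi\'c and Triki
\cite{WKT} recovered both unknowns for subsonic sources. For a variable sound
speed, Qiu, Xu and Zhao \cite[Theorem~1]{QXZ} recently proved uniqueness from
data on the whole boundary, with no restriction on the rays of the medium or on
the speed of the source. We know of no other proof of their theorem.

The difficult part of that proof is unique continuation in the optimal time,
which is quoted from the literature. For wave equations with time-independent
coefficients, Robbiano \cite{Rob} and H\"ormander \cite{Hor92} proved unique
continuation with a loss in the time, and Tataru \cite{Tat} removed the loss;
see also \cite{RZ}. Tataru's proof uses a Carleman estimate with a pseudoconvex
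weight and a nonlocal Gaussian multiplier. The exposition of Laurent and
L\'eautaud \cite{LL} and the recent version for Lipschitz metrics in
\cite[Appendix~A]{HL} follow the same route. In \cite{QXZ}, the equation is
conjugated to Laplace--Beltrami form, deleting the trajectories is shown to
preserve distances, and the global form of Tataru's theorem
\cite[Theorem~3.24]{LL} is applied on the remaining manifold.

We use the model of \cite{QXZ}. The pressure solves
\begin{equation}
 Pu:=n(x)\partial_t^2u-\Delta u=F\quad\text{in }\R^3\times\R,
 \qquad u=0\quad\text{for }t<0.
 \label{eq:wave}
\end{equation}
The measurement surface $\Gamma$ is the smooth boundary of a bounded domain
$\Omega\subset\R^3$, whose exterior is $E=\R^3\setminus\overline\Omega$. The
coefficient is real, with $n-1\in C_c^\infty(\Omega)$ and $n\geq n_0>0$. Given a
compact set $D_0\subset\Omega$, the admissible sources are
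\begin{equation}
 F(x,t)=\lambda(t)\delta_{a(t)}(x),\qquad
 a:[0,T_0]\to D_0\ \text{Lipschitz},\qquad \lambda\in L^1(0,T_0),
 \label{eq:source}
\end{equation}
with $\lambda=0$ outside $(0,T_0)$. The data are $u|_{\Gamma\times(0,T)}$.

In this paper, we derive the uniqueness theorem from well-posedness of
\eqref{eq:wave}, elliptic regularity for $\Delta$, and calculus. The idea is as
follows. Suppose that a wave vanishes ahead of a front that moves more slowly
than sound. After flattening the front and cutting off, its Laplace transform
satisfies an equation $A(z)V(z)=G(z)$ with $G$ exponentially small. Slowness of
the front means that the \emph{derivative} $A'(z)$ has negative definite real
part. At a maximum of $\|V(z)\|$ times a Gaussian, $V'(z)$ is nearly a multiple
of $V(z)$. Differentiating the equation at that one point shows that $V$ is
exponentially small too, so the wave also vanishes just behind the front. To our
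knowledge this argument is new. The reduction of the inverse problem to a
continuation problem follows \cite{QXZ}; Remark~\ref{rem:credit} lists the
borrowed ingredients.

Section~\ref{sec:main} contains the theorem and its proof.
Appendix~\ref{sec:direct} recalls the standard meaning of the solution and of
its trace. The four-receiver results of \cite{QXZ} are independent of the
uniqueness theorem and are not considered here.

\section{Inverse moving source problem: uniqueness from boundary data}
\label{sec:main}

A source cannot be located while it is silent. As in \cite{QXZ}, we therefore
assume that
\begin{equation}
 \int_I|\lambda|\dd t>0\quad\text{whenever $I\subset(0,T_0)$ is a nonempty
 open interval}.
 \label{eq:active}
\end{equation}
Sound traverses a piecewise $C^1$ path $\gamma:[0,1]\to\R^3$ in time
\[
 \ell(\gamma)=\int_0^1\sqrt{n(\gamma(s))}\,|\gamma'(s)|\dd s .
\]
Let $r(x)$ be the infimum of $\ell(\gamma)$ over paths from $x$ to $E$. This
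function is continuous, and we put $R_0=\max_{D_0}r$.

\begin{theorem}[Qiu, Xu and Zhao]\label{thm:main}
For $j=1,2$, let $u_j$ solve \eqref{eq:wave} with a source
$F_j=\lambda_j(t)\delta_{a_j(t)}$ subject to \eqref{eq:source} and
\eqref{eq:active}. If $T\geq T_0+R_0$ and $u_1=u_2$ on $\Gamma\times(0,T)$, then
$\lambda_1=\lambda_2$ almost everywhere and $a_1=a_2$ on $[0,T_0]$.
\end{theorem}

We need two lemmas. The first excludes fronts slower than sound, and the second
turns this into a bound on arrival times. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\R^3;\mathbb C)$, the latter being linear in its first argument.

\begin{lemma}\label{lem:front}
Let $\psi$ be real and smooth near $x_0$, with $|\nabla\psi(x_0)|^2>n(x_0)$. Let
$v$ be a smooth solution of $Pv=0$ near $(x_0,\psi(x_0))$ that vanishes where
$t<\psi(x)$. Then $v=0$ in a neighborhood of $(x_0,\psi(x_0))$.
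\end{lemma}

\begin{proof}
\textit{Step 1: Laplace transform.}
Subtract $|x-x_0|^2$ from $\psi$. This preserves $\psi(x_0)$ and
$\nabla\psi(x_0)$, and now $v(x,t+\psi(x))=0$ for $t<|x-x_0|^2$. Put
\[
 b=|\nabla\psi|^2-n,\qquad X=2\nabla\psi\cdot\nabla+\Delta\psi,
\]
and fix a small closed ball $B$ about $x_0$ on which $b\geq b_0>0$. The operator
$X$ is skew-symmetric. Let $\widetilde v(x,t)=\chi(x,t)v(x,t+\psi(x))$, where
the smooth cutoff $\chi$ has small support in $B\times\R$ and equals one near
$(x_0,0)$. By the chain rule,
\[
 f:=(-\Delta+X\partial_t-b\,\partial_t^2)\widetilde v
\]
vanishes near $(x_0,0)$. It also vanishes for $t<|x-x_0|^2$, so its compact
support lies in $\{t\geq\eps\}$ for some $\eps>0$. The transforms
$V(z)=\int e^{-zt}\widetilde v(\cdot,t)\dd t$ and
$G(z)=\int e^{-zt}f(\cdot,t)\dd t$ are entire in $z$, smooth in $x$, and
supported in $B$. With primes denoting derivatives in $z$, they satisfy
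\begin{gather}
 A(z)V(z)=G(z),\qquad A(z)=-\Delta+zX-z^2b,\label{eq:pencil}\\
 \|V(z)\|\leq C,\qquad \|G(z)\|+\|G'(z)\|\leq Ce^{-\eps\re z}
 \qquad(\re z\geq0).\label{eq:bounds}
\end{gather}

\step{Step 2: choice of a frequency.}
Let $0<\kappa\leq1$ and $\tau>\max\{1,1/b_0\}$. All constants $C$ are
independent of $\kappa$ and $\tau$. Choose $z$ to maximize
\begin{equation}
 \|V(z)\|^2\,e^{-\kappa|z-2\tau|^2/\tau}\quad\text{on the disc }
 |z-2\tau|\leq\tau .
 \label{eq:max}
\end{equation}
Note that $\tau\leq\re z\leq|z|\leq3\tau$. If $z$ lies on the boundary circle or
$V(z)=0$, comparison with the center gives
\begin{equation}
 \|V(2\tau)\|\leq Ce^{-\kappa\tau/2}.
 \label{eq:case1}
\end{equation}
Suppose instead that $z$ is interior and $V(z)\neq0$. At this point write
$V'=\mu V+Y$, with $\mu\in\mathbb C$ and $Y\perp V$. Since $V$ is holomorphic,
\[
 \partial_z\log\|V\|^2=\frac{\langle V',V\rangle}{\|V\|^2}=\mu,\qquad
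 \partial_{\bar z}\partial_z\log\|V\|^2
 =\frac{\|V'\|^2}{\|V\|^2}-|\mu|^2=\frac{\|Y\|^2}{\|V\|^2}.
\]
The logarithm of \eqref{eq:max} has zero gradient and nonpositive Laplacian at
$z$. Hence
\begin{equation}
 |\mu|=\kappa|z-2\tau|/\tau\leq1,\qquad \|Y\|\leq\sqrt{\kappa/\tau}\,\|V\|.
 \label{eq:tests}
\end{equation}

\step{Step 3: the differentiated equation.}
We claim that, if $\kappa$ is small enough independently of $\tau$, then at this
interior maximum
\begin{equation}
 \|V\|\leq\|G\|+\|G'\|.
 \label{eq:claim}
\end{equation}
Assume the contrary, so that in particular $\|AV\|\leq\|V\|$. Then
\[
 \|\nabla V\|^2=\langle AV-zXV+z^2bV,V\rangle
 \leq C\tau\|\nabla V\|\|V\|+C\tau^2\|V\|^2,
\]
and so $\|\nabla V\|\leq C\tau\|V\|$. The formal adjoint of $A$ is
$A^*=-\Delta-\bar zX-\bar z^2b$, and
\[
 [A,A^*]=(z+\bar z)\bigl([\Delta,X]+(\bar z-z)[\Delta,b]+|z|^2[b,X]\bigr).
\]
The commutators on the right are fixed differential operators of orders at most
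$2$, $1$ and $0$. Integrating by parts once in the first of them, we get
\begin{equation}
 \|A^*V\|^2=\|AV\|^2+\langle[A,A^*]V,V\rangle\leq C\tau^3\|V\|^2 .
 \label{eq:adjoint}
\end{equation}
Now differentiate \eqref{eq:pencil} in $z$ and insert $V'=\mu V+Y$:
\[
 (X-2zb)V=G'-\mu G-AY .
\]
Pair this with $V$ and take real parts. Since $\re\langle XV,V\rangle=0$, the
bounds \eqref{eq:tests} and \eqref{eq:adjoint} give
\[
 2b_0\tau\|V\|^2\leq(\|G'\|+\|G\|)\|V\|+\|Y\|\|A^*V\|
 \leq(1+C\sqrt\kappa\,\tau)\|V\|^2 .
\]
Fix $\kappa$ so that $C\sqrt\kappa\leq b_0$. Then $b_0\tau\leq1$, contrary to
the choice of $\tau$. This proves \eqref{eq:claim}, and \eqref{eq:bounds} yields
\begin{equation}
 \|V(2\tau)\|\leq\|V(z)\|\leq Ce^{-\eps\tau}.
 \label{eq:case2}
\end{equation}

\step{Step 4: return to the time domain.}
For each large $\tau$, either \eqref{eq:case1} or \eqref{eq:case2} holds. Thus
$\|V(\sigma)\|\leq Ce^{-c\sigma}$ for all large real $\sigma$, where
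$c=\min\{\kappa/4,\eps/2\}$. For $0<s<c$, the exponential series gives
\[
 \int_0^\infty\Bigl(1-\exp\bigl(-e^{\sigma(s-t)}\bigr)\Bigr)
 \widetilde v(\cdot,t)\dd t
 =\sum_{k\geq1}\frac{(-1)^{k-1}}{k!}\,e^{k\sigma s}V(k\sigma).
\]
As $\sigma\to\infty$, the right side tends to zero in $L^2$, while the left side
tends to $\int_0^s\widetilde v(\cdot,t)\dd t$ by dominated convergence.
Differentiating in $s$ shows that $\widetilde v=0$ for $t<c$.
\end{proof}

Next let $D\subset\R^3$ be open, and let $v\in C^\infty(D\times\R)$ vanish for
$t<0$. Its arrival time, truncated at $T$, is
\[
 \phi(x)=\min\bigl(\{T\}\cup\{t:(x,t)\in\supp v\}\bigr),\qquad x\in D.
\]
We have $0\leq\phi\leq T$ and $v(x,t)=0$ for $t<\phi(x)$. Since $\supp v$ is
closed in $D\times\R$, the function $\phi$ is lower semicontinuous.

\begin{lemma}\label{lem:arrival}
If $Pv=0$ in $D\times\R$, then
$\phi(\gamma(1))\leq\phi(\gamma(0))+\ell(\gamma)$ for every piecewise $C^1$ path
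$\gamma$ in $D$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that $D$ contains every closed ball of radius $\rho$ centered
on $\gamma$, and choose $M>\max\{T/\rho^2,\|\nabla\sqrt n\|_\infty\}$. For a
point $y$ on $\gamma$, put
\[
 h(x)=\sqrt{n(y)}\,|x-y|+M|x-y|^2 .
\]
On the ball $|x-y|\leq\rho$, the function $\phi+h$ attains its minimum
$m\leq\phi(y)\leq T$ at some point $x_0$. This point is interior, because $h>T$
on the boundary sphere.

Suppose that $x_0\neq y$. Then $\phi(x_0)<T$, so $(x_0,\phi(x_0))\in\supp v$.
Near $x_0$, the function $\psi=m-h$ is smooth and satisfies $\psi\leq\phi$, with
equality at $x_0$. Moreover,
\[
 |\nabla\psi(x_0)|=\sqrt{n(y)}+2M|x_0-y|>\sqrt{n(x_0)}.
\]
Lemma~\ref{lem:front} gives $v=0$ near $(x_0,\phi(x_0))$, a contradiction.

Thus $x_0=y$, that is, $\phi(y)-\phi(x)\leq h(x)$ for $|x-y|\leq\rho$. For large
$N$, take $y=\gamma(k/N)$ and $x=\gamma((k-1)/N)$, and sum over $k$:
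\[
 \phi(\gamma(1))-\phi(\gamma(0))\leq
 \sum_{k=1}^N\sqrt{n(\gamma(k/N))}\int_{(k-1)/N}^{k/N}|\gamma'|\dd s
 +\frac{M\|\gamma'\|_\infty^2}{N}.
\]
The right side tends to $\ell(\gamma)$ as $N\to\infty$.
\end{proof}

We apply Lemma~\ref{lem:arrival} to a time average of $u_1-u_2$ and show that
this average vanishes in the open set $\mathcal V_T=\{(x,t):t+r(x)<T\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=F_1-F_2$, let $K$ be the union of the images of $a_1$ and $a_2$, and let
$D=\R^3\setminus K$. Fix $\eta\in C_c^\infty(0,\infty)$ and put
$v=\eta*(u_1-u_2)$, the convolution being in time. Then $v=0$ for $t\leq0$.

\step{Step 1: the exterior.}
By \eqref{eq:direct}, $v\in C^\infty(\R;H^{-1})$, and
\[
 \Delta v=n\,\partial_t^2v-\eta*F\in C^\infty(\R;H^{-2}).
\]
Elliptic regularity gives $v\in C^\infty(\R;L^2)$. On $D$ the term $\eta*F$ is
absent, so the gain of two derivatives can be repeated locally, and
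$v\in C^\infty(D\times\R)$.

The traces of $u_1$ and $u_2$ agree for $0<t<T$ by hypothesis. By
\eqref{eq:direct}, both vanish up to a positive time. Hence $v=0$ on
$\Gamma\times(-\infty,T)$. Also by \eqref{eq:direct}, $v$ has bounded spatial
support on bounded time intervals. Green's formula therefore shows that
$\int_E(n|\partial_tv|^2+|\nabla v|^2)\dd x$ is constant for $t<T$, hence zero.
So $v=0$ on $E\times(-\infty,T)$, which means that $\phi=T$ on $E$.

\step{Step 2: the interior.}
Let $(x,t)\in\mathcal V_T$ with $x\in D$, and choose a path $\gamma$ in $\R^3$
from $x$ to $E$ with $t+\ell(\gamma)<T$. Its translate $\gamma+p$ meets $K$ only
if $p=a_j(s)-\gamma(s')$ for some $j,s,s'$. Such $p$ lie in the Lipschitz images
of two rectangles, and these are null sets in $\R^3$. For every other
sufficiently small $p$, the path $\gamma+p$ lies in $D$ and ends in $E$, and
Lemma~\ref{lem:arrival} gives
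\[
 \phi(x+p)\geq T-\ell(\gamma+p)>t .
\]
Thus $v(x+p,t)=0$, and letting $p\to0$ gives $v(x,t)=0$. Since $K$ is null and
$v$ is locally integrable, $v=0$ as a distribution in $\mathcal V_T$. Hence
$\eta*F=Pv=0$ there. Letting $\eta$ run through an approximate identity, we
obtain $F=0$ in $\mathcal V_T$.

\step{Step 3: the source.}
The distribution $F$ is a finite measure carried by the points $(a_j(t),t)$ with
$0<t<T_0$. These points lie in $\mathcal V_T$ because $T\geq T_0+R_0$. Therefore
$F=0$. Its spatial moments of orders zero and one are $\lambda_1-\lambda_2$ and
$\lambda_1a_1-\lambda_2a_2$. So $\lambda_1=\lambda_2$ and $\lambda_1(a_1-a_2)=0$
almost everywhere. By \eqref{eq:active}, the set $\{a_1\neq a_2\}$ contains no
interval of positive length. It is open in $[0,T_0]$, so it is empty.
\end{proof}

\begin{remark}
Up to the conclusion $F=0$, the proof is unchanged when $F_1$ and $F_2$ are
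finite sums of sources of the form \eqref{eq:source}. Steps~1 and~2 hold for
every $T>0$. We thus also recover the statements of \cite[Remark~2.4]{QXZ} on
several sources and shorter observation times.
\end{remark}

\begin{remark}\label{rem:credit}
Time averaging, the exterior energy argument, the passage across $K$ by local
integrability, and the use of moments all come from \cite{QXZ}. Translating the
path is a shorter form of their null-set argument with polygons.

The statements of Lemmas~\ref{lem:front} and~\ref{lem:arrival} are known
consequences of Tataru's theorem \cite{Tat}, and the Gaussian in \eqref{eq:max}
was suggested by his multiplier. The identity in \eqref{eq:adjoint} is the usual
starting point of a Carleman estimate. There one must make the commutator
positive, which is the role of pseudoconvexity. Here a crude upper bound
suffices, because the positivity comes from $A'(z)$. Bending the front by
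$|x-x_0|^2$ is Holmgren's device. The formula for
$\partial_{\bar z}\partial_z\log\|V\|^2$ is the classical one for the
Fubini--Study metric, and the inversion formula in Step~4 is Phragm\'en's
\cite{Phr}. The relation between arrival times of waves and the eikonal equation
was studied by McLaughlin and Yoon \cite{MY}. The comparison with a cone in
Lemma~\ref{lem:arrival} is standard in the theory of viscosity solutions
\cite{CL}.
\end{remark}

\appendix
\section{The direct problem}\label{sec:direct}

The conventions below are those under which the theorem is stated in \cite{QXZ}.
Write $H^s=H^s(\R^3)$. We use the following standard facts about the Cauchy
problem; see \cite[Section~23.2]{Hor85} and \cite[Chapters~2 and~6]{Tay}. If
$s\in\R$ and $F\in L^1(\R;H^s)$ vanishes for $t<0$, then \eqref{eq:wave} has a
unique solution in $C(\R;H^{s+1})\cap C^1(\R;H^s)$, and supports propagate with
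speed at most $n_0^{-1/2}$. Since $H^2$ embeds in the bounded continuous
functions, the source \eqref{eq:source} belongs to $L^1(\R;H^{-2})$.
Consequently,
\begin{equation}
 u\in C(\R;H^{-1}),\qquad u=0\quad\text{where }t<\sqrt{n_0}\,\dist(x,D_0).
 \label{eq:direct}
\end{equation}

For $\theta\in C_c^\infty(\R)$, the average
$U_\theta=\int u(\cdot,s)\theta(s)\dd s$ is smooth outside $D_0$. This is the
elliptic regularity argument in Step~1 of the proof of Theorem~\ref{thm:main},
which applies to any smooth compactly supported kernel. The trace $u|_\Gamma$ is
the distribution on $\Gamma\times\R$ whose pairing in time with $\theta$ is
$U_\theta|_\Gamma$. In particular, suppose that the trace vanishes for $t<T$ and
that $\eta\in C_c^\infty(0,\infty)$. Taking $\theta=\eta(t-\cdot)$ shows that
$\eta*u=0$ on $\Gamma\times(-\infty,T)$. This is the only property of the trace
used above, where it is applied to $u_1-u_2$.

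\begin{thebibliography}{99}

\bibitem{AET} H.~Al Jebawy, A.~El Badia and F.~Triki, Inverse moving point
source problem for the wave equation, \emph{Inverse Problems} 38 (2022), 125003.

\bibitem{CL} M.~G.~Crandall and P.-L.~Lions, Viscosity solutions of
Hamilton--Jacobi equations, \emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{HL} S.~Honda and J.~Lu, Gel'fand's inverse problem under Ricci
curvature bounds, arXiv:2602.14527 (2026).

\bibitem{Hor85} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{Hor92} L.~H\"ormander, A uniqueness theorem for second order hyperbolic
differential equations, \emph{Comm. Partial Differential Equations} 17 (1992),
699--714.

\bibitem{LL} C.~Laurent and M.~L\'eautaud, Lectures on unique continuation for
waves, arXiv:2307.02155 (2023).

\bibitem{MY} J.~R.~McLaughlin and J.-R.~Yoon, Arrival times for the wave
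equation, \emph{Comm. Pure Appl. Math.} 64 (2011), 313--327.

\bibitem{Phr} E.~Phragm\'en, Sur une extension d'un th\'eor\`eme classique de la
th\'eorie des fonctions, \emph{Acta Math.} 28 (1904), 351--368.

\bibitem{QXZ} D.~Qiu, X.~Xu and Y.~Zhao, An inverse moving point source problem
in inhomogeneous acoustic media: uniqueness, stability and reconstruction,
arXiv:2610.36830 (2026).

\bibitem{Rob} L.~Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des
solutions des probl\`emes hyperboliques, \emph{Comm. Partial Differential
Equations} 16 (1991), 789--800.

\bibitem{RZ} L.~Robbiano and C.~Zuily, Uniqueness in the Cauchy problem for
operators with partially holomorphic coefficients, \emph{Invent. Math.} 131
(1998), 493--539.

\bibitem{Tat} D.~Tataru, Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential
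Equations} 20 (1995), 855--884.

\bibitem{Tay} M.~E.~Taylor, \emph{Partial Differential Equations I: Basic
Theory}, 2nd ed., Springer, 2011.

\bibitem{WKT} S.~Wang, M.~Karamehmedovi\'c and F.~Triki, Localization of moving
sources: uniqueness, stability, and Bayesian inference, \emph{SIAM J. Appl.
Math.} 83 (2023), 1049--1073.

\end{thebibliography}
\end{document}
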